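\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dpar}{d_{\mathrm{par}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

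\title[The corona decomposition of Rickman rugs]{A short proof of the corona decomposition for Rickman rugs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Rickman rug is a bilipschitz image of the parabolic plane in the first Heisenberg group. Orponen proved that every Rickman rug has a corona decomposition by intrinsic bilipschitz graphs.

We give a short and self-contained proof. The trees come from a stopping time for one bounded martingale, and each graph is produced in a single step by an envelope formula. The proof also shows that the intrinsic Lipschitz constants of the graphs can be made arbitrarily small.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of a theorem of Orponen \cite{O} on the quantitative rectifiability of surfaces in the first Heisenberg group $\He$. We begin with the background of the result.

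Corona decompositions are a basic tool in the Euclidean theory of David and Semmes \cite{DS1,DS2}. They organise the locations and scales of a set into a controlled number of trees, in such a way that the set resembles a single Lipschitz graph within each tree. Estimates for singular integrals can then be transferred from the graphs to the set. In $\He$, the natural substitutes for Lipschitz graphs are the intrinsic Lipschitz graphs of Franchi, Serapioni, and Serra Cassano \cite{FSS}. In codimension one, these are less regular than the analogy suggests. They need not have bilipschitz parametrisations by a vertical plane, by an example of Bigolin and Vittone \cite{BV}, and the Riesz transform may be unbounded on them, by a theorem of Chousionis, Li, and Young \cite{CLY}. It is therefore of interest to know when a smaller class of graphs will do.

\subsection{Intrinsic bilipschitz graphs}
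The \emph{parabolic plane} $\W$ is $\R^{2}$ with the metric
\[ \dpar((y,t),(y',t')) := \max\{|y - y'|,|t - t'|^{1/2}\}. \]
Following \cite{O}, the image of a bilipschitz map $\W \to \He$ is called a \emph{Rickman rug}, and a set which is both a Rickman rug and an intrinsic Lipschitz graph is called an \emph{intrinsic bilipschitz graph}. We prove the following.

\begin{thm}\label{main}
Every $M$-bilipschitz map $f \colon \W \to \He$ has a corona decomposition by intrinsic bilipschitz graphs. Moreover, in the decomposition with parameter $\eta \in (0,1]$, each graph can be taken to be an intrinsic $\eta$-Lipschitz graph and a $4M$-bilipschitz image of $\W$.
\end{thm}

The first sentence is \cite[Theorem 1.3]{O}. The second is slightly stronger than what is proved there, namely that both constants are bounded in terms of $M$.

\begin{remark}
One step below uses compactness, so we get no explicit bound for the packing constant $C(M,\eta)$ in Definition \ref{d:corona}. We do not address the question, raised in \cite{O}, of whether Rickman rugs have big pieces of intrinsic bilipschitz graphs.
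\end{remark}

\subsection{Corona decompositions}
We use the definitions of \cite{O}. Let $\calD$ consist of the rectangles
\[ Q = [k2^{-n},(k + 1)2^{-n}) \times [l4^{-n},(l + 1)4^{-n}), \qquad k,l,n \in \Z. \]
Such a rectangle has side-length $\ell(Q) := 2^{-n}$, area $|Q| = \ell(Q)^{3}$, a parent $\hat{Q}$, and eight children. We write $\lambda Q$ for the closed $\dpar$-ball of radius $\lambda \ell(Q)$ around the centre of $Q$. The triangle inequality gives
\begin{equation}\label{nested} Q \subset Q' \text{ and } \lambda \geq 2 \quad \Longrightarrow \quad \lambda Q \subset \lambda Q'. \end{equation}
A family $\mathcal{A} \subset \calD$ is \emph{$C$-Carleson} if $\sum_{Q \in \mathcal{A},\, Q \subset Q_{0}} |Q| \leq C|Q_{0}|$ for all $Q_{0} \in \calD$.

\begin{definition}[Tree]
A family $\calT \subset \calD$ is a \emph{tree} if
\begin{itemize}
\item[(T1)] one member $Q(\calT)$, the \emph{root}, contains all the others;
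\item[(T2)] if $Q \in \calT$, then every rectangle between $Q$ and $Q(\calT)$ is in $\calT$;
\item[(T3)] if $Q \in \calT$, then all or none of the children of $Q$ are in $\calT$.
\end{itemize}
\end{definition}

\begin{definition}[Corona decomposition]\label{d:corona}
An $M$-bilipschitz map $f \colon \W \to \He$ has a \emph{corona decomposition by intrinsic bilipschitz graphs} if, for each $\eta > 0$, there is a partition of $\calD$ into a family $\calB$ of \emph{bad} rectangles and trees $\calT_{1},\calT_{2},\ldots$ with the following properties.
\begin{itemize}
\item[(C1)] The family $\calB$ is $C(M,\eta)$-Carleson.
\item[(C2)] For each $j$ there is an intrinsic bilipschitz graph $\Gamma_{j}$ such that
\[ \dist(f(w),\Gamma_{j}) \leq \eta \ell(Q), \qquad w \in 2Q, \, Q \in \calT_{j}. \]
\item[(C3)] The family of roots $Q(\calT_{j})$ is $C(M,\eta)$-Carleson.
\end{itemize}
\end{definition}

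\begin{notation}
The group $\He$ is $\R^{3}$ with the product
\[ (x,y,t) \cdot (x',y',t') := (x + x',y + y',t + t' + \tfrac{1}{2}(xy' - x'y)) \]
and the metric $d(p,q) := \|p^{-1} \cdot q\|$, where $\|(x,y,t)\| := \max\{\sqrt{x^{2} + y^{2}},\sqrt{|t|}\}$. The map $(y,t) \mapsto (0,y,t)$ is an isometry from $\W$ into $\He$, and we identify $\W$ with its image. We write $X \lesssim_{K} Y$ if $X \leq CY$ for a constant $C$ depending only on $K$.
\end{notation}

\subsection{Outline of the paper}
The proof in \cite{O} has three main parts. Flatness at most scales is derived from the travelling salesman estimate of Li and Schul \cite{LS}. The packing of the roots is derived from big vertical projections, which are found with winding numbers. Finally, the characteristic curves of each graph are built by an induction on scales, in which quadrics are glued with partitions of unity while neighbouring curves are kept apart. None of these parts is needed here, and we use no result from \cite{O}.

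Let $g := (f_{1},f_{2})$ be the first two components of $f$. Section \ref{s:straight} shows that wherever $g$ moves with almost constant velocity along horizontal lines, the increments of $f$ satisfy one scalar inequality, called (S1). The geometric reason is a limiting case of the lemma on nearly equidistant horizontal lines in \cite[Section 3.3]{O}, whose idea is credited there to Nicolussi Golo. The inequality involves a sign, which plays the role of the \emph{signature} in \cite[Section 4.4]{O}.

Section \ref{s:trees} constructs the trees by stopping when the dyadic averages of $\partial_{y}g$ change. This is a standard argument, in the spirit of the corona decomposition of Lipschitz functions in \cite{DS2}. One orthogonality estimate yields both (C1) and (C3).

Section \ref{s:graphs} reduces (C2) to an extension problem: we pass a graph exactly through the $f$-image of a net adapted to the tree. As in \cite[Section 7]{O}, and earlier in \cite{CP,BV}, the graph is parametrised along its characteristics.

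Section \ref{s:characteristics} solves the extension problem, and contains the main simplification. The inequality (S1) is Wells' condition \cite{W} for the $C^{1,1}$ extension of $1$-jets, with one additional term. Azagra, Le Gruyer, and Mudarra \cite[Theorems 2.3 and 3.4]{ALM} proved Wells' theorem by taking the convex envelope of an infimum of parabolas; see also \cite{FZ}. We run their argument with a parameter, handled as in McShane's extension formula \cite{McS}. The point is that the separation of the characteristics survives suprema and averages, so it holds automatically for the envelope. Extension of $C^{1,1}$ jets has previously been applied to low-dimensional intrinsic Lipschitz graphs by Di Donato and F\"assler \cite{DF}.

\section{Preliminaries}

\subsection{Intrinsic Lipschitz graphs}
The group law gives
\begin{equation}\label{increment} (x,y,t)^{-1} \cdot (x',y',t') = (x' - x,\,y' - y,\,t' - t + \tfrac{1}{2}(x'y - xy')). \end{equation}
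Every point splits as $(x,y,t) = \Pi(x,y,t) \cdot (x,0,0)$, where $\Pi(x,y,t) := (0,y,t + \tfrac{1}{2}xy)$. A set $\Gamma \subset \He$ is an \emph{intrinsic $L$-Lipschitz graph over $\W$} if $\Pi \colon \Gamma \to \W$ is a bijection, and
\[ |a| \leq L\|\Pi(a,b,c)\| \quad \text{whenever } (a,b,c) = p^{-1} \cdot q \text{ with } p,q \in \Gamma. \]
Rotations about the $t$-axis are isometric automorphisms of $\He$. An \emph{intrinsic $L$-Lipschitz graph} is the image of a graph over $\W$, as above, under such a rotation.

\subsection{Constants and two auxiliary functions}
It suffices to prove Theorem \ref{main} for $\eta \leq 1$. Fix $M \geq 1$ and $\eta \in (0,1]$, and set
\[ \Lambda := 2M^{2}, \qquad \kappa := \eta^{2}/16. \]
Let $\epsilon$ be the largest integer power of $2$ with $\epsilon \leq \eta/(2M)$; in particular $\epsilon \leq \tfrac{1}{2}$. Define $\psi \colon \R \to \R$ and $\Theta \colon \He \to \R$ by
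\[ \psi(s) := \max\{\Lambda s,s/\Lambda\}, \qquad \Theta(a,b,c) := c + \frac{a^{2}}{4\kappa} - \frac{\kappa b^{2}}{4}. \]
The function $\psi$ is subadditive, being a maximum of linear functions. Note that it is negative for $s < 0$.

Throughout, $f = (f_{1},f_{2},f_{3}) \colon \W \to \He$ is $M$-bilipschitz and $g := (f_{1},f_{2})$. Then $g \colon \W \to \R^{2}$ is $M$-Lipschitz.

\section{Straight rectangles}\label{s:straight}

\begin{definition}[Straight rectangle]
Let $K \geq 2$, and let $v \in \R^{2}$ with $|v| \leq M$. A rectangle $Q \in \calD$ is \emph{$(K,v)$-straight} (for $f$) if
\[ |g(y',t) - g(y,t) - (y' - y)v| \leq 8M\ell(Q)/K, \qquad (y,t),(y',t) \in KQ. \]
\end{definition}

We first determine the maps which are straight with no error.

\begin{lemma}\label{rigid}
Let $F \colon \W \to \He$ be $M$-bilipschitz with $F(0) = 0$. Assume that, for some $\nu \in \R$, the function $F_{1}(y,t)$ and the function $F_{2}(y,t) - \nu y$ are both independent of $y$. Then $\nu \neq 0$, and
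\[ F(y,t) = (0,\nu y + \alpha(t),\beta(t)), \]
where $\alpha \colon \R \to \R$, and $\beta \colon \R \to \R$ is $M^{2}$-bilipschitz.
\end{lemma}

\begin{proof}
Write $F_{1} = \xi(t)$ and $F_{2} = \nu y + \alpha(t)$. By \eqref{increment}, the third coordinate of $F(y,t)^{-1} \cdot F(y',t)$ is
\[ F_{3}(y',t) - F_{3}(y,t) - \tfrac{1}{2}\nu \xi(t)(y' - y). \]
Its absolute value is at most $M^{2}|y' - y|^{2}$, so $\partial_{y}F_{3} = \tfrac{1}{2}\nu\xi(t)$. Hence $F_{3} = \tfrac{1}{2}\nu\xi(t)y + \beta(t)$ for some function $\beta$. Since $F(0) = 0$, we get $F(y,0) = (0,\nu y,0)$, and $\nu \neq 0$ by injectivity.

The third coordinate of $F(y,0)^{-1} \cdot F(y,t)$ is now $\nu\xi(t)y + \beta(t)$. This is bounded by $M^{2}|t|$ for all $y \in \R$, which forces $\xi(t) = 0$. Thus $F$ has the stated form.

Finally, given $t,t' \in \R$, choose $y'$ with $\nu y' + \alpha(t') = \alpha(t)$. Then
\begin{align*}
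M^{-1}|t' - t|^{1/2} \leq d(F(0,t),F(y',t')) & = |\beta(t') - \beta(t)|^{1/2}\\
& \leq d(F(0,t),F(0,t')) \leq M|t' - t|^{1/2}. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{sign}
There is a power of two $K \geq 2$, depending only on $M$ and $\eta$, with the following property. If $Q$ is $(K,v)$-straight with $v = (0,\nu)$, then there is a sign $\sigma \in \{-1,1\}$ such that for all $w = (y,t)$ and $w' = (y',t')$ in $3Q$ with $\dpar(w,w') \geq \epsilon\ell(Q)$,
\begin{itemize}
\item[(S1)] $\Theta(f(w)^{-1} \cdot f(w')) < \psi(\sigma(t' - t))$;
\item[(S2)] if $y = y'$ and $t < t'$, then the third coordinate of $f(w)^{-1} \cdot f(w')$ has sign $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Otherwise, for each $n \geq 1$ there are an $M$-bilipschitz map $f^{n}$ and a rectangle $Q_{n}$, which is $(2^{n},(0,\nu_{n}))$-straight for $f^{n}$, such that neither sign works. Let $(y_{n},t_{n})$ be the centre of $Q_{n}$, let $r_{n} := \ell(Q_{n})$, and define
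\[ F^{n}(y,t) := \delta_{1/r_{n}}\big(f^{n}(y_{n},t_{n})^{-1} \cdot f^{n}(y_{n} + r_{n}y,t_{n} + r_{n}^{2}t)\big), \]
where $\delta_{r}(x,y,t) := (rx,ry,r^{2}t)$. These maps are $M$-bilipschitz and fix the origin. We have $\Theta \circ \delta_{r} = r^{2}\Theta$ and $\psi(r^{2}s) = r^{2}\psi(s)$. So, for either sign, $F^{n}$ violates (S1) or (S2) at some pair in the compact set
\[ X := \{(w,w') : \dpar(w,0) \leq 3, \ \dpar(w',0) \leq 3, \ \dpar(w,w') \geq \epsilon\}. \]
By the Arzel\`a--Ascoli theorem, we may assume that $F^{n}$ converges locally uniformly to an $M$-bilipschitz map $F$, and that $\nu_{n} \to \nu$. The straightness inequality holds for $F^{n}$ on the ball of radius $2^{n}$ around $0$, with error $8M2^{-n}$. Therefore Lemma \ref{rigid} applies to $F$. The function $\beta$ is strictly monotone; let $\sigma := 1$ if it increases, and $\sigma := -1$ otherwise. Then
\[ F(w)^{-1} \cdot F(w') = (0,b,\lambda \sigma(t' - t)), \]
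where $b = \nu(y' - y) + \alpha(t') - \alpha(t)$, and $\lambda \in [M^{-2},M^{2}]$ depends on $t$ and $t'$. So $F$ satisfies (S2). It also satisfies (S1) whenever $w \neq w'$. Indeed, if $t \neq t'$, then $\lambda\sigma(t' - t) < \psi(\sigma(t' - t))$, because $\Lambda^{-1} < \lambda < \Lambda$. If $t = t'$, then $b \neq 0$, and $\Theta(0,b,0) < 0 = \psi(0)$.

Both (S1) and (S2) are strict inequalities between continuous functions, required on the compact sets $X$ and $X \cap \{y = y',\, t \leq t'\}$, respectively. Hence they hold for $F^{n}$, with the sign $\sigma$, when $n$ is large. This is a contradiction.
\end{proof}

From now on, $K$ is the constant of Proposition \ref{sign}.

\section{Construction of trees}\label{s:trees}

\begin{proposition}\label{trees}
There is a partition of $\calD$ into a family $\calB$ and trees, satisfying \textup{(C1)} and \textup{(C3)}, with the following property. For each tree $\calT$ there is a vector $v$ such that every $Q \in \calT$ is $(K,v)$-straight.
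\end{proposition}

\begin{proof}
The derivative $V := \partial_{y}g$ exists almost everywhere, and $|V| \leq M$. Let $V_{Q} \in \R^{2}$ be its average over $Q$.

\medskip
\emph{Step 1: stopping rectangles.} Let $\calD^{0}$ consist of the rectangles whose closure contains the origin. There are four of each side-length, and every rectangle is contained in one of them. Starting from $\calD^{0}$ and proceeding downwards, define
\[ S(Q) := \begin{cases} Q, & \text{if } Q \in \calD^{0} \text{ or } |V_{Q} - V_{S(\hat{Q})}| > K^{-2}, \\ S(\hat{Q}), & \text{otherwise.} \end{cases} \]
Let $\calS := \{Q : S(Q) = Q\}$. Then $S(Q)$ is the smallest member of $\calS$ containing $Q$, and
\begin{equation}\label{close} |V_{Q} - V_{S(Q)}| \leq K^{-2}, \qquad Q \in \calD. \end{equation}
We claim that $\calS$ is $(K^{4}M^{2} + 2)$-Carleson. Put $e(Q) := \int_{Q} |V - V_{Q}|^{2} \leq M^{2}|Q|$. Fix $S \in \calS$, and let $P$ range over the maximal members of $\calS$ strictly contained in $S$. These are disjoint, and $S(\hat{P}) = S$, so
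\[ e(S) \geq \sum_{P} \int_{P} |V - V_{S}|^{2} = \sum_{P} \big(e(P) + |V_{P} - V_{S}|^{2}|P|\big) \geq \sum_{P} e(P) + K^{-4}\sum_{P \notin \calD^{0}} |P|. \]
By iteration, the members of $\calS \setminus \calD^{0}$ strictly contained in $S$ have total area at most $K^{4}e(S) \leq K^{4}M^{2}|S|$. The members of $\calD^{0}$ strictly contained in $S$ have total area at most $\tfrac{4}{7}|S|$. This proves the Carleson condition for $Q_{0} \in \calS$. For general $Q_{0}$, sum over the maximal members of $\calS$ contained in $Q_{0}$.

\medskip
\emph{Step 2: bad rectangles.} For $S \in \calD$, let
\[ \calN(S) := \{Q \in \calD : \ell(Q) \leq K\ell(S) \text{ and } KQ \cap \partial S \neq \emptyset\}, \]
and define $\calB := \bigcup_{S \in \calS} \calN(S)$. Note that $\calS \subset \calB$. The members of $\calN(S)$ with side-length $r \leq K\ell(S)$ are disjoint and lie within distance $2Kr$ of $\partial S$, so their total area is $\lesssim_{K} r\ell(S)^{2}$. Summing over dyadic $r$ gives
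\begin{equation}\label{boundary} \sum_{Q \in \calN(S)} |Q| \lesssim_{K} |S|. \end{equation}
Fix $Q_{0} \in \calD$, and let $R_{1},\ldots,R_{n}$ be the rectangles of side-length $\ell(Q_{0})$ whose closures meet $KQ_{0}$. Then $n \lesssim_{K} 1$. Suppose that $Q \subset Q_{0}$ and $Q \in \calN(S)$ with $S \in \calS$. Pick $z \in KQ \cap \partial S$; by \eqref{nested}, $z \in KQ_{0}$. If $\ell(S) \leq \ell(Q_{0})$, then $S \subset R_{i}$ for some $i$. If $\ell(S) > \ell(Q_{0})$, then $z \in \partial R_{i}$ for some $i$, and so $Q \in \calN(R_{i})$. Now \eqref{boundary} and Step 1 give (C1):
\[ \sum_{Q \in \calB,\, Q \subset Q_{0}} |Q| \lesssim_{K} \sum_{i = 1}^{n} \Big(|R_{i}| + \sum_{S \in \calS,\, S \subset R_{i}} |S|\Big) \lesssim_{K,M} |Q_{0}|. \]

\medskip
\emph{Step 3: trees.} Call the rectangles outside $\calB$ \emph{good}. A good rectangle is a \emph{root} if its parent or one of its siblings is bad. Starting from a good rectangle $Q$, pass to parents until a root is reached. All the rectangles visited are good, and the process ends because $S(Q)$ is bad. For a root $R$, let $\calT(R)$ consist of the good rectangles for which the process ends at $R$. These families partition $\calD \setminus \calB$ and satisfy (T1) and (T2). They satisfy (T3), since the siblings of a good rectangle which is not a root are also good and not roots. The roots contained in $Q_{0}$ have total area at most
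\[ |Q_{0}| + 8\sum_{Q \in \calB,\, Q \subset Q_{0}} |Q|, \]
so (C3) follows from (C1).

\medskip
\emph{Step 4: straightness.} Fix a root $R$, and let $v := V_{S(R)}$. Fix $Q \in \calT(R)$. Since $\calT(R)$ contains no member of $\calS$, we have $S(Q) = S(R)$. Write $\rho := \ell(Q)/K$. The set $KQ$ is connected and $Q$ is good, so every $S \in \calS$ which meets $KQ$ and has $\ell(S) \geq \rho$ must contain $KQ$.

Let $P \in \calD$ have side-length $\rho$ and meet $KQ$. By the previous observation, both $S(P)$ and $S(Q)$ contain $KQ$. Hence $S(P) \supset Q$ and $S(Q) \supset P$, which means that $S(P) = S(Q)$. By \eqref{close},
\begin{equation}\label{small} |V_{P} - v| \leq K^{-2}. \end{equation}
Now let $(y,t),(y',t) \in KQ$ with $y < y'$, so that $y' - y \leq 2K^{2}\rho$. Let $J$ be the dyadic interval of length $\rho^{2}$ containing $t$, and consider the $2M$-Lipschitz function
\[ G(s) := \frac{1}{|J|}\int_{J} g(s,u) \, du - sv. \]
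It differs from $g(s,t) - sv$ by at most $M\rho$. If $I = [s,s + \rho) \subset [y,y']$ is a dyadic interval, then $G(s + \rho) - G(s) = \rho(V_{I \times J} - v)$ by Fubini's theorem, and \eqref{small} applies to $P = I \times J$. These intervals $I$ cover $[y,y']$ apart from at most two end pieces, of total length at most $2\rho$. Thus
\[ |G(y') - G(y)| \leq K^{-2}(y' - y) + 4M\rho \leq 6M\rho. \]
It follows that $|g(y',t) - g(y,t) - (y' - y)v| \leq 8M\rho$, so $Q$ is $(K,v)$-straight.
\end{proof}

\section{Constructing intrinsic bilipschitz graphs}\label{s:graphs}

Theorem \ref{main} follows by combining Proposition \ref{trees} with the next statement.

\begin{proposition}\label{graph}
Let $\calT$ be a tree of $(K,v)$-straight rectangles, for a fixed vector $v$. Then there is an intrinsic $\eta$-Lipschitz graph $\Gamma$, which is a $4M$-bilipschitz image of $\W$, such that $\dist(f(w),\Gamma) \leq \eta\ell(Q)$ for all $Q \in \calT$ and $w \in 2Q$.
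\end{proposition}

The graph will be described by a function $\tau(y,t)$; the curves $y \mapsto (y,\tau(y,t))$ are its characteristics. We write $\dot{\tau} := \partial_{y}\tau$ and
\[ \Psi(y,t) := (0,y,\tau(y,t)) \cdot (\dot{\tau}(y,t),0,0) = \big(\dot{\tau}(y,t),\,y,\,\tau(y,t) - \tfrac{1}{2}y\dot{\tau}(y,t)\big). \]
The following extension result supplies $\tau$. It is proved in Section \ref{s:characteristics}.

\begin{proposition}\label{extension}
Let $E \subset \He$ be non-empty, and let $h \colon E \to \R$ satisfy
\begin{equation}\label{wells} \Theta(p^{-1} \cdot q) \leq \psi(h(q) - h(p)), \qquad p,q \in E. \end{equation}
Then there is a function $\tau \colon \R^{2} \to \R$ with the following properties.
\begin{itemize}
\item[($\tau_{1}$)] For each $t$, the function $\tau(\cdot,t)$ is $C^{1}$, and $\dot{\tau}(\cdot,t)$ is $\kappa$-Lipschitz.
\item[($\tau_{2}$)] $\Lambda^{-1}(t' - t) \leq \tau(y,t') - \tau(y,t) \leq \Lambda(t' - t)$ for all $y \in \R$ and $t < t'$.
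\item[($\tau_{3}$)] $E \subset \Psi(\W)$.
\end{itemize}
\end{proposition}

The next lemma has a counterpart in \cite[Section 7]{O}, where H\"older continuity of $t \mapsto \dot{\tau}(y,t)$ is an additional hypothesis. Glaeser's inequality \cite{G}, whose one-line proof we include, makes this hypothesis unnecessary.

\begin{lemma}\label{param}
If $\tau$ satisfies $(\tau_{1})$ and $(\tau_{2})$, then $\Psi(\W)$ is an intrinsic $\eta$-Lipschitz graph over $\W$, and $\Psi$ is $4M$-bilipschitz.
\end{lemma}

\begin{proof}
By ($\tau_{2}$), the map $\Pi(\Psi(y,t)) = (0,y,\tau(y,t))$ is a bijection of $\W$. Hence $\Pi \colon \Psi(\W) \to \W$ is a bijection. Fix $w = (y,t)$ and $w' = (y',t')$, and write $(a,b,c) := \Psi(w)^{-1} \cdot \Psi(w')$ and $(0,b,m) := \Pi(a,b,c)$. By \eqref{increment},
\[ a = \dot{\tau}(w') - \dot{\tau}(w), \qquad b = y' - y, \qquad m = \tau(w') - \tau(w) - \dot{\tau}(w)b. \]
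Let $N := \|\Pi(a,b,c)\| = \max\{|b|,|m|^{1/2}\}$ and $u := \tau(\cdot,t') - \tau(\cdot,t)$. By ($\tau_{1}$),
\begin{equation}\label{taylor} |a - \dot{u}(y')| \leq \kappa|b| \quad \text{and} \quad |m - u(y')| \leq \tfrac{\kappa}{2}b^{2}. \end{equation}
In particular, $|u(y')| \leq \tfrac{3}{2}N^{2}$. By ($\tau_{2}$), the function $u$ does not change sign. If $u \geq 0$, then
\[ 0 \leq u(y' + s) \leq u(y') + \dot{u}(y')s + \kappa s^{2}, \qquad s \in \R, \]
and therefore $\dot{u}(y')^{2} \leq 4\kappa|u(y')|$. If $u \leq 0$, the same bound follows by considering $-u$. Together with \eqref{taylor}, this gives the intrinsic Lipschitz condition:
\[ |a| \leq \kappa N + \sqrt{6\kappa}\,N \leq 4\sqrt{\kappa}\,N = \eta N. \]

Since $(a,b,c) = (0,b,m) \cdot (a,0,0)$, we have $\|(a,b,c)\| \leq N + |a| \leq 2N$. Also $N \leq 2\|(a,b,c)\|$, because $m = c + \tfrac{1}{2}ab$. It remains to compare $N$ with $D := \dpar(w,w')$. From ($\tau_{2}$) and \eqref{taylor},
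\[ |m| \leq \Lambda|t' - t| + \tfrac{\kappa}{2}b^{2} \leq 3M^{2}D^{2} \quad \text{and} \quad |t' - t| \leq \Lambda|u(y')| \leq 3M^{2}N^{2}. \]
As $|b| \leq \min\{N,D\}$, we get $N \leq 2MD$ and $D \leq 2MN$. So $\Psi$ is $4M$-bilipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Composing $f$ with a rotation about the $t$-axis, we may assume that $v = (0,\nu)$. Proposition \ref{sign} then assigns a sign to each $Q \in \calT$. If $Q,\hat{Q} \in \calT$, let $w$ be the centre of $Q$ and $w' := w + (0,\ell(Q)^{2})$. These points lie in $3Q \subset 3\hat{Q}$, and $\dpar(w,w') = \ell(Q) \geq \epsilon\ell(\hat{Q})$. So (S2) applies to this pair in both rectangles, and their signs agree. By (T2), all the rectangles of $\calT$ have the same sign $\sigma$.

Write $Z(r) := r\Z \times r^{2}\Z$. This set is $r$-separated in $\W$, and $Z(2r) \subset Z(r)$. Define
\[ A := \bigcup_{Q \in \calT} \big(2Q \cap Z(\epsilon\ell(Q))\big). \]
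We claim that for any two distinct points $w,w' \in A$ there is $R \in \calT$ such that
\begin{equation}\label{pair} w,w' \in 3R \quad \text{and} \quad \dpar(w,w') \geq \epsilon\ell(R). \end{equation}
Let $w \in 2Q \cap Z(\epsilon\ell(Q))$ and $w' \in 2Q' \cap Z(\epsilon\ell(Q'))$, where $Q,Q' \in \calT$. By symmetry, assume that $\ell(Q) \leq \ell(Q')$. Then both points lie in $Z(\epsilon\ell(Q))$, so $\dpar(w,w') \geq \epsilon\ell(Q)$. Let $R \in \calT$ be the largest rectangle with $R \supset Q$ and $\dpar(w,w') \geq \epsilon\ell(R)$. By \eqref{nested}, $w \in 2R$. If $R$ is the root, then also $w' \in 2R$. If not, then $\hat{R} \in \calT$, and maximality gives $\dpar(w,w') < 2\epsilon\ell(R) \leq \ell(R)$, so $w' \in 3R$. This proves \eqref{pair}.

Set $E := f(A)$, and define $h(f(y,t)) := \sigma t$ for $(y,t) \in A$. For $p \neq q$, the inequality \eqref{wells} follows from \eqref{pair} and (S1), and for $p = q$ it is trivial. By Proposition \ref{extension} and Lemma \ref{param}, the set $f(A)$ is contained in an intrinsic $\eta$-Lipschitz graph $\Gamma$ which is a $4M$-bilipschitz image of $\W$. Finally, if $Q \in \calT$, then every $w \in 2Q$ is within distance $\epsilon\ell(Q)$ of $2Q \cap Z(\epsilon\ell(Q)) \subset A$. Hence $\dist(f(w),\Gamma) \leq M\epsilon\ell(Q) \leq \eta\ell(Q)$.
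\end{proof}

\section{Constructing the characteristics}\label{s:characteristics}

It remains to prove Proposition \ref{extension}. When $h$ is constant, \eqref{wells} is Wells' condition, and the argument below reduces to that of \cite{ALM}.

\begin{proof}[Proof of Proposition \ref{extension}]
To each $p = (x_{p},y_{p},t_{p}) \in E$ we attach the affine function
\[ A_{p}(y) := t_{p} + \tfrac{1}{2}x_{p}y_{p} + x_{p}(y - y_{p}) \]
and the upper and lower barriers
\begin{align*}
U_{p}(y,t) & := A_{p}(y) + \tfrac{\kappa}{2}(y - y_{p})^{2} + \psi(t - h(p)),\\
L_{p}(y,t) & := A_{p}(y) - \tfrac{\kappa}{2}(y - y_{p})^{2} - \psi(h(p) - t).
\end{align*}
We first check that $L_{q} \leq U_{p}$ for all $p,q \in E$. Write $(a,b,c) := p^{-1} \cdot q$ and $y = \tfrac{1}{2}(y_{p} + y_{q}) + s$. By \eqref{increment},
\[ A_{q}(y) - A_{p}(y) = c + as \quad \text{and} \quad (y - y_{p})^{2} + (y - y_{q})^{2} = 2s^{2} + \tfrac{1}{2}b^{2}. \]
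Using $as - \kappa s^{2} \leq a^{2}/(4\kappa)$, the subadditivity of $\psi$, and \eqref{wells}, we obtain
\begin{align*}
L_{q}(y,t) - U_{p}(y,t) & = c + as - \kappa s^{2} - \tfrac{\kappa}{4}b^{2} - \psi(h(q) - t) - \psi(t - h(p))\\
& \leq \Theta(a,b,c) - \psi(h(q) - h(p)) \leq 0.
\end{align*}

Let $\calF$ be the family of all functions $u \colon \R^{2} \to \R$ such that
\begin{itemize}
\item[(F1)] $y \mapsto u(y,t) + \tfrac{\kappa}{2}y^{2}$ is convex for each $t$;
\item[(F2)] $u(y,t') \leq u(y,t) + \psi(t' - t)$ for all $y,t,t' \in \R$;
\item[(F3)] $u \leq U_{p}$ for all $p \in E$.
\end{itemize}
Each $L_{q}$ belongs to $\calF$: the function in (F1) is affine, (F2) follows from the subadditivity of $\psi$, and (F3) was just verified. Define
\[ \tau(y,t) := \sup\{u(y,t) : u \in \calF\}. \]
This is finite by (F3). All three conditions are preserved by suprema, so $\tau \in \calF$. Condition (F2), applied to $(t,t')$ and to $(t',t)$, is exactly ($\tau_{2}$).

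To prove ($\tau_{1}$), fix $s \in \R$ and consider
\[ \tau_{s}(y,t) := \tfrac{1}{2}\big(\tau(y + s,t) + \tau(y - s,t)\big) - \tfrac{\kappa}{2}s^{2}. \]
Conditions (F1) and (F2) are preserved by translating in $y$, averaging, and adding constants, so $\tau_{s}$ satisfies them. It also satisfies (F3), because
\[ \tfrac{1}{2}\big(U_{p}(y + s,t) + U_{p}(y - s,t)\big) - \tfrac{\kappa}{2}s^{2} = U_{p}(y,t). \]
Hence $\tau_{s} \in \calF$, and $\tau_{s} \leq \tau$. This gives the upper bound in
\[ -\kappa s^{2} \leq \tau(y + s,t) + \tau(y - s,t) - 2\tau(y,t) \leq \kappa s^{2}. \]
The lower bound follows from (F1), as does the continuity of $\tau(\cdot,t)$. Dividing by $s^{2}$ and letting $s \to 0$, we see that the distributional second derivative of $\tau(\cdot,t)$ is bounded by $\kappa$. This is ($\tau_{1}$).

Finally, let $p \in E$. On the line $t = h(p)$, the inequalities $L_{p} \leq \tau \leq U_{p}$ read
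\[ |\tau(y,h(p)) - A_{p}(y)| \leq \tfrac{\kappa}{2}(y - y_{p})^{2}. \]
Thus $\tau(y_{p},h(p)) = t_{p} + \tfrac{1}{2}x_{p}y_{p}$ and $\dot{\tau}(y_{p},h(p)) = x_{p}$, that is, $\Psi(y_{p},h(p)) = p$. This proves ($\tau_{3}$), and completes the proofs of Proposition \ref{extension} and Theorem \ref{main}.
\end{proof}

\end{document}
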